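\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\best}{\mathcal R}
\newcommand{\norm}[1]{\|#1\|}

\title[Critical points of a Fourier restriction inequality]
{A short proof of regularity for critical points of an adjoint Fourier restriction inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The operator $f\mapsto\widehat{f\sigma}$ maps $L^2(S^2)$ to $L^4(\R^3)$.
Christ and Shao showed that solutions of the associated Euler--Lagrange
equation are smooth. We derive this from one application of the inverse
function theorem in $L^2$, and find that the solutions are in fact real analytic.
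We also give short proofs of their two theorems on complex-valued
extremizers and extremizing sequences.
\end{abstract}

\maketitle

\section{Results}

Write $\sigma$ for surface measure on $S^2\subset\R^3$, and
\[
Ef(\xi)=\widehat{f\sigma}(\xi)=\int_{S^2}e^{-ix\cdot\xi}f(x)\,d\sigma(x).
\]
The Stein--Tomas inequality \cite{Stein} is the bound
\begin{equation}\label{eq:ST}
\norm{Ef}_{L^4(\R^3)}\le\best\norm{f}_{L^2(S^2)},
\end{equation}
in which $\best<\infty$ is taken to be the least possible constant.
Functions are complex-valued unless otherwise stated.

\begin{definition}
A function $f\ne0$ is a \emph{critical point} if the first variation of
$\norm{Ef}_4^4/\norm{f}_2^4$ vanishes at $f$, and an \emph{extremizer} if
it gives equality in \eqref{eq:ST}. A sequence $\{f_\nu\}$ is
\emph{extremizing} if $\norm{f_\nu}_2\le1$ and $\norm{Ef_\nu}_4\to\best$.
\end{definition}

In \cite{CS2}, Christ and Shao study the Euler--Lagrange equation in the form
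\begin{equation}\label{eq:EL}
(f\sigma*f\sigma*f\sigma)\big|_{S^2}=\lambda\norm{f}_2^2\,f
\qquad\text{almost everywhere.}
\end{equation}
They prove that its solutions are $C^\infty$, and leave open whether they
are real analytic. Our main purpose is to give a short proof of both properties.

\begin{theorem}\label{thm:smooth}
Let $f\in L^2(S^2)$ be a solution of \eqref{eq:EL} for some
$\lambda\in\C\setminus\{0\}$, or a critical point. Then $f$ agrees almost
everywhere with a real analytic function on $S^2$. In particular $f\in C^\infty$.
\end{theorem}

The condition $\lambda\ne0$ is tacit in \cite{CS2} and explicit in \cite{OSQ}.
It cannot be dropped: every $f$ supported in the cap $\{x_3\ge1/2\}$ solves
\eqref{eq:EL} with $\lambda=0$, since its triple convolution is supported in
$\{x_3\ge3/2\}$.

The proof in \cite{CS2} first gains a small fraction of a derivative, and then
bootstraps by means of H\"older estimates for convolutions. Oliveira e Silva and
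Quilodr\'an \cite{OSQ} extended the result to all dimensions, with the same two stages.
The argument closest to ours is that of Tang and Xu \cite[Lemma~3.3]{TX}, who
prove $H^1$ regularity of critical points for general exponents. They use the
smallness of $Ef$ outside a large ball to show that the linearized operator is
compact, then project onto spherical harmonics and bound difference quotients along
rotations. We use the same tail estimate and the same rotations, but
truncate the nonlinear equation itself. All derivatives then come at once,
without compactness, spherical harmonics, kernel estimates or bootstrapping.
Obtaining regularity from symmetry and the implicit function theorem is an
old idea, known for parabolic equations as Angenent's parameter trick
\cite{Angenent}; see also Dancer \cite{Dancer} on equivariant implicit function theorems.

The other two theorems of \cite{CS2} also have short proofs.

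\begin{theorem}\label{thm:complex}
If $f$ is an extremizer, then so is $|f|$, and $f(x)=ce^{ix\cdot\xi}|f(x)|$
for some $\xi\in\R^3$ and some $c\in\C$ with $|c|=1$.
\end{theorem}

\begin{theorem}\label{thm:sequences}
For each extremizing sequence $\{f_\nu\}$ one can choose $\xi_\nu\in\R^3$ so that
the functions $e^{-ix\cdot\xi_\nu}f_\nu$ form a precompact subset of $L^2(S^2)$.
\end{theorem}

The proofs of Theorems~\ref{thm:smooth} and~\ref{thm:complex} use only
\eqref{eq:ST} and textbook analysis. Theorem~\ref{thm:sequences} is reduced, as it
is in \cite{CS2}, to the case of nonnegative functions, settled in the earlier
paper \cite{CS1}. Nothing from \cite{CS2} is used. Nor do we use Foschi's theorem
\cite{Foschi} that nonnegative extremizers are constant, or the refined
Stein--Tomas inequality through which Frank, Lieb and Sabin \cite{FLS} treat
precompactness.

\section{Analyticity of critical points}\label{sec:smooth}

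The adjoint $E^*:L^{4/3}(\R^3)\to L^2(S^2)$ has norm $\best$, and
$E^*v(x)=\int e^{ix\cdot\xi}v(\xi)\,d\xi$ when $v$ is also integrable.
Put $\tilde f(x)=\overline{f(-x)}$, so that $E\tilde f=\overline{Ef}$.
For $f,h\in L^2(S^2)$, the theorems of Fubini and Plancherel give
\[
\int_{S^2}(f\sigma*f\sigma*f\sigma)\,\overline h\,d\sigma
=\int_{\R^3}(f\sigma*f\sigma)\,\overline{h\sigma*\tilde f\sigma}
=(2\pi)^{-3}\int_{\R^3}(Ef)^3\,\overline{Eh}.
\]
Thus the left side of \eqref{eq:EL} is $(2\pi)^{-3}E^*((Ef)^3)$.
At a critical point, the vanishing of the first variation reads
$E^*(|Ef|^2Ef)=\norm{Ef}_4^4\norm{f}_2^{-2}f$, and $Ef\ne0$.
So in both cases of Theorem~\ref{thm:smooth} there is a constant $c\in\C$ such that
\begin{equation}\label{eq:fixed}
f=E^*\big(P(Ef)\big),\qquad\text{where } P(z)=cz^3 \text{ or } P(z)=c|z|^2z.
\end{equation}

We regard $L^2(S^2)$ as a real Banach space, and use the inverse function
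theorem in its analytic form \cite[Chapter~4]{BT}: if $\Psi$ is a real analytic
map of a Banach space to itself and $D\Psi(f)$ is invertible, then $\Psi$ maps some
neighborhood of $f$ bijectively onto a neighborhood of $\Psi(f)$, with real
analytic inverse.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\chi$ be the indicator function of $\{|\xi|>\rho\}$, and set
\[
N(h)=E^*\big(\chi P(Eh)\big),\qquad
g(x)=\int_{|\xi|\le\rho}e^{ix\cdot\xi}P(Ef(\xi))\,d\xi .
\]
Then $g$ extends to an entire function on $\C^3$, and \eqref{eq:fixed} says that
\[
f-N(f)=g.
\]
By \eqref{eq:ST} and H\"older's inequality, $N$ is a continuous cubic
polynomial map of $L^2(S^2)$ to itself, and
\[
\norm{DN(f)}\le3|c|\,\best^2\,\norm{\chi Ef}_4^2 .
\]
Since $Ef\in L^4$, we can fix $\rho$ so that this is less than $1$. Then
$\Psi(h)=h-N(h)$, restricted to some neighborhood $W$ of $f$, has a real
analytic inverse, defined near $g$.

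Because $\chi$ is radial, $N$ commutes with rotations. Hence
$\Psi(f\circ\Theta)=g\circ\Theta$ for every $\Theta\in SO(3)$.
Rotations act continuously on $L^2$, so for $\Theta$ near the identity we have
$f\circ\Theta\in W$, and therefore
\begin{equation}\label{eq:key}
f\circ\Theta=\Psi^{-1}(g\circ\Theta).
\end{equation}
As $g$ is entire, the right side is a real analytic $L^2$-valued function of $\Theta$.

It remains only to read this in coordinates. Given $x_0\in S^2$, choose
skew-symmetric matrices $X_1,X_2$ with $X_1x_0,X_2x_0$ linearly independent, and let
$\Theta_t=\exp(t_1X_1+t_2X_2)$. By \eqref{eq:key} there are $r>0$ and
$c_k\in L^2(S^2)$, indexed by multi-indices $k$, such that
\[
f\circ\Theta_t=\sum_k t^kc_k\quad\text{for }t\in Q=(-r,r)^2,
\qquad \sum_k r^{|k|}\norm{c_k}_2<\infty .
\]
By Fubini's theorem, almost every $x\in S^2$ has the property that
$\sum r^{|k|}|c_k(x)|<\infty$ and $f(\Theta_tx)=\sum t^kc_k(x)$ for almost every
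$t\in Q$. Choose such an $x$ close to $x_0$. Then $t\mapsto\Theta_tx$, restricted
to a suitable open subset of $Q$, is an analytic parametrization of a neighborhood
of $x_0$. In these coordinates $f$ is given almost everywhere by a convergent
power series. The local analytic representatives so obtained agree on overlaps,
by continuity.
\end{proof}

The radius $\rho$ depends on $f$. This is how the proof gets around the approximate
scale invariance of the equation, which is identified in \cite{CS2} as the obstacle to a
direct bootstrap.

\begin{remark}
For the conclusion $f\in C^\infty$ alone, the ordinary inverse function theorem
is enough. It makes \eqref{eq:key} a smooth function of $\Theta$, so that all iterated
derivatives of $f$ along rotation fields lie in $L^2$, and Sobolev embedding applies.
\end{remark}

\section{Complex-valued extremizers}

The functions $f\sigma*f\sigma$ and $f\sigma*\tilde f\sigma$ are the densities of
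the images of the measures $f(x)f(y)\,d\sigma\,d\sigma$ and
$f(x)\overline{f(y)}\,d\sigma\,d\sigma$ under the maps $x+y$ and $x-y$, respectively.
Both are supported in the closed ball of radius $2$, and
\begin{equation}\label{eq:plancherel}
\norm{f\sigma*f\sigma}_2^2=\norm{f\sigma*\tilde f\sigma}_2^2=(2\pi)^{-3}\norm{Ef}_4^4 .
\end{equation}
Each is dominated pointwise by the corresponding convolution for $|f|$.
In particular $\norm{Ef}_4\le\norm{E|f|}_4$. By a \emph{phase} of a function $A$
we mean a Borel function $\alpha$ with $|\alpha|\equiv1$ and $A=\alpha|A|$
almost everywhere.

Equality in this comparison leads to a functional equation, which was solved for
measurable functions in \cite{CS2} and more generally in \cite{Ch,COS}.
Here we can simply differentiate it, as in the classical determination of
collision invariants for the Boltzmann equation. Analyticity allows us to
work on a single cap.

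\begin{proof}[Proof of Theorem~\ref{thm:complex}]
By the preceding remarks $F=|f|$ is an extremizer, and
$|f\sigma*f\sigma|=F\sigma*F\sigma$ almost everywhere. Both $f$ and $F$ are real
analytic by Theorem~\ref{thm:smooth}. If $\alpha$ is a phase of $f\sigma*f\sigma$, then
\[
\iint f(x)f(y)\,\overline{\alpha(x+y)}\,d\sigma\,d\sigma
=\int_{\R^3}|f\sigma*f\sigma|=\iint F(x)F(y)\,d\sigma\,d\sigma,
\]
which forces $f(x)f(y)=\alpha(x+y)F(x)F(y)$ almost everywhere.

Take a small open cap $D$ on which $F>0$, and write $f=e^{i\varphi}F$ there, with
$\varphi$ real and smooth. Then $e^{i(\varphi(x)+\varphi(y))}=\alpha(x+y)$ almost
everywhere on $D\times D$. The vector field $(y\times x,\,x\times y)$ on
$S^2\times S^2$ rotates $x$ and $y$ about the axis $x+y$. Its flow preserves $x+y$
and takes null sets to null sets, so the continuous function
$e^{i(\varphi(x)+\varphi(y))}$ is locally constant along the flow.
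In terms of $L(x)=x\times\nabla\varphi(x)$, this says that
\begin{equation}\label{eq:skew}
y\cdot L(x)+x\cdot L(y)=0\qquad\text{for all }x,y\in D.
\end{equation}
Letting $y$ run through three linearly independent points of $D$, we see that
$L(x)=Mx$ for a constant real matrix $M$. By \eqref{eq:skew} again, $M$ is
skew-symmetric, so $L(x)=x\times\xi$ for some $\xi\in\R^3$. The tangential gradient
of $\varphi(x)-x\cdot\xi$ therefore vanishes on $D$. Thus $f=ce^{ix\cdot\xi}F$
on $D$, with $|c|=1$, and by analyticity on all of $S^2$.
\end{proof}

\section{Complex extremizing sequences}

We use two published results. The first, from \cite{CS1}, is that every
extremizing sequence of \emph{nonnegative} functions is precompact in $L^2(S^2)$.
The second is the Brezis--Lieb lemma \cite{BL}: if $v_\nu$ is bounded in $L^4$ and
$v_\nu\to v$ almost everywhere, then
$\norm{v_\nu}_4^4-\norm{v_\nu-v}_4^4\to\norm{v}_4^4$.

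\begin{lemma}\label{lem:peak}
Every extremizing sequence satisfies $\liminf_{\nu\to\infty}\norm{Ef_\nu}_\infty>0$.
\end{lemma}

We postpone the proof. The passage from this lemma to precompactness is
standard; compare \cite{FVV}.

\begin{proof}[Proof of Theorem~\ref{thm:sequences}]
Choose $\xi_\nu$ with $|Ef_\nu(\xi_\nu)|\ge\frac12\norm{Ef_\nu}_\infty$.
The sequence $g_\nu=e^{-ix\cdot\xi_\nu}f_\nu$ is extremizing, so
$\norm{g_\nu}_2\to1$, and $\int g_\nu\,d\sigma=Ef_\nu(\xi_\nu)$.
Each subsequence has a further subsequence converging weakly to some $g$,
and $g\ne0$ by Lemma~\ref{lem:peak}. Put $m=\norm{g}_2^2\in(0,1]$.
Along this subsequence $\norm{g_\nu-g}_2^2\to1-m$ and $Eg_\nu\to Eg$ pointwise. Hence
\[
\best^4=\norm{Eg}_4^4+\lim\norm{E(g_\nu-g)}_4^4\le\best^4\big(m^2+(1-m)^2\big).
\]
So $m=1$, and the convergence is strong.
\end{proof}

Like the corresponding argument in \cite{CS2}, the proof of the lemma transfers
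an approximate functional equation from the sphere to an open set in Euclidean space.
Using differences as well as sums makes this possible with three points of
$S^2$ in place of eight, and the equation will not have to be solved.

\begin{proof}[Proof of Lemma~\ref{lem:peak}]
Suppose that $\norm{Ef_\nu}_\infty\to0$ along a subsequence. Since $\{|f_\nu|\}$ is
extremizing, we may assume by \cite{CS1} that $|f_\nu|$ converges in $L^2$ to an
extremizer $F$. Being analytic, $F$ is positive almost everywhere. Let $e_\nu$ be a
phase of $f_\nu$. Replacing $f_\nu$ by $e_\nu F$ changes $Ef_\nu$ by $o(1)$ in both
$L^4$ and $L^\infty$, so we may assume that $f_\nu=e_\nu F$.

Let $A_\nu=f_\nu\sigma*f_\nu\sigma$ and $B_\nu=f_\nu\sigma*\tilde f_\nu\sigma$, with
phases $\alpha_\nu$ and $\beta_\nu$, and let $A,B$ be the same convolutions for $F$.
Since $|A_\nu|\le A$, \eqref{eq:plancherel} gives
\[
\big\|A-|A_\nu|\big\|_2^2\le\norm{A}_2^2-\norm{A_\nu}_2^2\to0 .
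\]
The supports lie in a fixed ball, so $|A_\nu|\to A$ in $L^1$. Likewise $|B_\nu|\to B$
in $L^1$. Expanding the squares, we find
\begin{align*}
\iint\big|e_\nu(x)e_\nu(y)-\alpha_\nu(x+y)\big|^2F(x)F(y)\,d\sigma\,d\sigma
&=2\int(A-|A_\nu|)\to0,\\
\iint\big|e_\nu(y)\overline{e_\nu(z)}-\beta_\nu(y-z)\big|^2F(y)F(z)\,d\sigma\,d\sigma
&=2\int(B-|B_\nu|)\to0 .
\end{align*}
As $F>0$ almost everywhere, both differences tend to $0$ in measure.
In the following product the factors $e_\nu$ cancel, and so
\[
\overline{\alpha_\nu(x+y)}\,\alpha_\nu(x+z)\,\beta_\nu(y-z)\to1
\qquad\text{in measure on }(S^2)^3 .
\]

Fix linearly independent $x_0,y_0,z_0\in S^2$. The map
$(x,y,z)\mapsto(a,b)=(x+y,\,x+z)$ from $(S^2)^3$ to $\R^6$ is a diffeomorphism near
$(x_0,y_0,z_0)$. Indeed, a vector in the kernel of its differential has the form
$(v,-v,-v)$ with $v$ orthogonal to $x_0,y_0,z_0$. Since $a-b=y-z$, there are open balls
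$U\ni x_0+y_0$ and $V\ni x_0+z_0$ such that
$\overline{\alpha_\nu(a)}\alpha_\nu(b)\beta_\nu(a-b)\to1$ in measure on $U\times V$.
Now $\norm{B_\nu-\beta_\nu B}_1\to0$, so by dominated convergence
\[
I_\nu=\iint_{U\times V}\overline{\alpha_\nu(a)}\,\alpha_\nu(b)\,B_\nu(a-b)\,da\,db
\ \longrightarrow\ \iint_{U\times V}B(a-b)\,da\,db .
\]
The limit equals $\iint F(y)F(z)\,|U\cap(V+y-z)|\,d\sigma\,d\sigma$. It is positive,
because the two balls overlap for $(y,z)$ near $(y_0,z_0)$.
But $\widehat{B_\nu}=|Ef_\nu|^2$, so Plancherel's theorem gives
\[
|I_\nu|\le|U|^{1/2}|V|^{1/2}\norm{Ef_\nu}_\infty^2\to0 ,
\]
a contradiction.
\end{proof}

\end{document}
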